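\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\W}{\underline{W}}
\newcommand{\I}{\underline{I}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\tK}{\widetilde{\mathrm{K}}}
\newcommand{\tKSp}{\widetilde{\mathrm{KSp}}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\fgt}{\mathrm{fgt}}
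\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\title{The Unstable Operations in Motivic Witt Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Witt cohomology of the motivic Eilenberg--Mac Lane spaces $K(\W,n)$, for all $n\geq 1$ and over every field of characteristic not $2$. This classifies all cohomology operations from $H^n(-,\W)$ to $H^*(-,\W)$, stable or not, and is the analogue for Witt cohomology of the theorems of Serre and Cartan. The answer is an explicit complex of abelian groups tensored with the Witt ring of the field. Besides the bistable operations, the generators include a new infinite family coming from Pontryagin classes. The main tool is a six-term resolution of the Witt sheaf by algebraic and symplectic K-theory.
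\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Steenrod algebra was first determined as the stable range of a larger calculation, that of the cohomology of Eilenberg--Mac Lane spaces by Serre \cite{Ser} and Cartan \cite{Car}. The larger calculation classifies all cohomology operations, and it is the one needed to describe the $k$-invariants of spaces. For motivic cohomology the corresponding problem was treated by Voevodsky \cite{Voe} and, at the characteristic, by Bachmann and Hopkins \cite{BH26}.

Let $k$ be a field of characteristic not $2$ and let $\W$ be the sheaf of Witt rings on smooth $k$-schemes. Witt cohomology $H^*(-,\W)$ is the ordinary cohomology theory of the $\eta$-periodic part of $\SH(k)$. It is represented by $HW=H_W\Z[\eta^{-1}]$, and its Eilenberg--Mac Lane spaces are
$$K(\W,n)=\Omega^\infty\Sigma^nHW=\Omega^\infty\Sigma^nH_W\Z .$$
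An \emph{operation} is a natural transformation $H^n(-,\W)\to H^m(-,\W)$ of set-valued functors on motivic spaces. By the Yoneda lemma the operations form the group $H^m(K(\W,n),\W)$.

Two extreme cases have been studied. The first is that of operations stable under both suspensions. Bachmann and Hopkins \cite[Cor. 8.20]{BH20} proved that there is an equivalence of $HW$-modules
\begin{equation}\label{BH}
HW\wedge HW_{(2)}\simeq HW_{(2)}\vee\bigvee_{j\geq1}\Sigma^{4j}HW_{(2)}/8j .
\end{equation}
Burghardt \cite{Bur} computed the algebras $H_W\Z_{**}H_W\Z$ and $HW_{**}HW$ over extensions of fields with $K_2^M/2=0$, and Ananyevskiy \cite{Ana} had earlier found the rational stable operations of derived Witt theory. The second case is that of maps of sheaves, where $n=m=0$. These were classified by Garrel \cite{Gar}, and for Milnor--Witt K-theory by Wittich \cite{Wit}. We know of no earlier computation of $H^*(K(\W,n),\W)$ for any $n\geq 1$. Our goal is to carry it out for all such $n$ and all $k$.

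To state the result we need some notation. The mod $2$ cohomology of an $E_\infty$-algebra carries Steenrod squares $Sq_jx=x\cup_jx=Sq^{|x|-j}x$, where $Sq_jx$ has degree $2|x|-j$ and $Sq_0x=x^2$. For $e\geq-1$ put
$$S(x,e)=\{Sq_{j_1}\cdots Sq_{j_s}x\ :\ s\geq0,\ 0\leq j_1\leq\dots\leq j_s\leq e\}.$$
Fix $n\geq1$. The \emph{basic classes} are the tautological class $\iota$ and the classes $x,x'$ in the other rows of the following table. Here $x$ is a class modulo $h$, and $x'$ is its Bockstein, of degree $|x|+1$.
\begin{equation}\label{table}
\begin{array}{l|c|c|c|c}
x & |x| & e(x) & e(x') & h\\ \hline
\iota & n & n-2 & & \\
a_j\quad (j\geq1) & n+4j & n-2 & n+1 & 8j\\
b_m\quad (m\geq 1\text{ odd}) & n+4m & n & n-1 & 2\\
r & n & n-2 & n-1 & 2\\
\delta & n+2 & n & n+1 & 2
\end{array}
\end{equation}
The orders $h$ are to be read $2$-locally. The $a_j$ are the bistable operations of \eqref{BH}. The classes $r$ and $\delta$ are pulled back from constant sheaves. The $b_m$ are new, and are constructed from Newton polynomials in Pontryagin classes.

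Let $\mathcal S_n$ be the disjoint union of the families $S(x,e(x))$ over all basic classes, primed or not. For $y=Sq_{j_1}\cdots Sq_{j_s}x\in\mathcal S_n$ with $s\geq 1$ put $e(y)=j_1$. By a \emph{pair} $(u,v)$ of order $h$ we mean either a pair $(x,x')$ from the table, or one of
$$(Sq_jy,\,Sq_{j-1}y),\qquad y\in\mathcal S_n,\quad 1\leq j\leq e(y),\quad j\equiv|y|\bmod 2,\qquad h=2.$$
Finally, let $E(d,h)$ be Cartan's elementary complex: the free graded-commutative differential graded ring on generators $u,v$ of degrees $d,d+1$, with differential $u\mapsto hv$. Let $E(d)$ be the free one on a cocycle of degree $d$. In both, generators of odd degree are exterior.

\begin{theorem}[see Section \ref{sec_main}]\label{main}
For every $n\geq1$ there is an $E_\infty$-algebra $C(n)$ over $\Z$, with finitely generated cohomology groups, such that over every field $k$ of characteristic not $2$ there is an equivalence of $E_\infty$-algebras
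$$R\Gamma(K(\W,n),\W)\simeq C(n)\otimes^L_\Z W(k).$$
It has the following description.
\begin{enumerate}
\item[(i)] $C(n)[1/2]$ is the singular cochain algebra $C^*(K(\Z,n);\Z[1/2])$.
\item[(ii)] The square-free monomials in $\mathcal S_n$ form a basis of $H^*(C(n)/2)$. For $n\geq2$ this algebra is polynomial on the classes
$$Sq_{j_1}\cdots Sq_{j_s}x,\qquad x\text{ basic},\quad s\geq 0,\quad 1\leq j_1\leq\dots\leq j_s\leq e(x).$$
\item[(iii)] After localizing at $2$ there is an equivalence of complexes
$$C(n)\simeq E(n)\otimes\bigotimes_{\text{pairs }(u,v)}E(|u|,h).$$
\end{enumerate}
\end{theorem}

Parts (i) and (iii) determine the complex $C(n)$, and hence the $W(k)$-module of operations in every degree. When $W(k)$ is an $\F_2$-algebra, part (ii) gives the ring as well.

\begin{corollary}\label{cor_poly}
If $-1$ is a square in $k$ and $n\geq2$, then $H^*(K(\W,n),\W)$ is the polynomial $W(k)$-algebra on the classes listed in Theorem \ref{main}(ii).
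\end{corollary}

We do not treat $n=0$, nor the Eilenberg--Mac Lane spaces of $H_W\Z$ in positive weights, and we do not determine which operations vanish on all smooth schemes.

\subsection{Outline}
Voevodsky's calculation models Eilenberg--Mac Lane spaces by symmetric powers. We use Grassmannians instead. In Theorem \ref{resolution} we deduce from Karoubi periodicity that $\Sigma^2\W$ is the realization of a complex of sheaves of spectra
\begin{equation}\label{sixterm}
\KSp\xleftarrow{\ \hyp\ }\K\xleftarrow{\ 1-\psi\ }\K\xleftarrow{\ 1+\psi\ }\K\xleftarrow{\ 1-\psi\ }\K\xleftarrow{\ \fgt\ }\KSp,
\end{equation}
where $\psi$ is duality. This complex exists over $\Z$. Together with a recent theorem of R\"ondigs \cite{Ron}, this gives the algebra $C(n)$. We may then compute $C(n)$ over $\R$ and $C(n)/2$ over $\C$.

The complex \eqref{sixterm} consists of three blocks of two terms each. The outer blocks contribute $\iota,a_j$ and $a_j'$, and the middle block contributes $b_m$ and $b_m'$. The main difficulty is to extend the classes of the middle block to all of $\W$. Over $\C$ the question depends only on mod $2$ Chow groups, where $1-\psi$ is trivial and the blocks separate. Once the classes exist, we conclude by the methods of Serre and Cartan.

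\subsection{Conventions}
Fields have characteristic not $2$, and sheaves are Nisnevich sheaves. Tensor products of complexes and quotients by integers are derived. The letter $m$ denotes an odd positive integer from now on.
\begin{center}
\begin{tabular}{ll}
$\I^j$ & sheaf of $j$-th powers of the fundamental ideal\\
$\K,\ \KSp$ & connective sheaves of algebraic and symplectic K-theory spectra\\
$\tK,\ \tKSp$ & their $1$-connective covers\\
$\hyp,\ \fgt$ & hyperbolic and forgetful maps\\
$\kw,\ \beta$ & connective Witt theory and its Bott element, with $|\beta|=4$ and $\kw/\beta=HW$\\
$\partial,\ \sigma$ & Bockstein and cohomology suspension
\end{tabular}
\end{center}

\section{Preliminaries}
This section sets up a chain complex that computes Witt cohomology over all fields at once.

\subsection{Witt Chains over the Integers}
\begin{theorem}[R\"ondigs \cite{Ron}]\label{roendigs}
In $\SH(\Z)$ we have $\pi_{p,q}\Ss=0$ for $p<q$, and $\pi_{q,q}\Ss=\Z\cdot\eta^q$ for $q>0$.
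\end{theorem}

So the $E_\infty$-ring $R$ of endomorphisms of $\Ss[\eta^{-1}]\in\SH(\Z)$ is connective, with $\pi_0R=\Z$. The cellular part of $\SH(\Z)[\eta^{-1}]$ is generated by its compact unit. It is therefore the symmetric monoidal category of $R$-modules. If $Y$ is a sheaf of spaces on smooth $\Z$-schemes and $\Sigma^\infty_+Y$ is cellular, we define
$$C_*(Y)=\Sigma^\infty_+Y[\eta^{-1}]\otimes_R\Z,\qquad C^*(Y)=R\mathrm{Hom}(C_*(Y),\Z).$$
The functor $C_*$ preserves colimits and takes products to tensor products. For constant $Y$ it gives singular chains.

\begin{proposition}\label{uct}
For every field $k$ we have $HW\wedge (Y_k)_+\simeq HW\otimes_\Z C_*(Y)$, naturally and monoidally in $Y$. If $C_*(Y)$ is connective with finitely generated homology groups, then $R\Gamma(Y_k,\W)\simeq C^*(Y)\otimes W(k)$ as $E_\infty$-algebras.
\end{proposition}
\begin{proof}
Base change followed by $HW\wedge-$ is a symmetric monoidal colimit-preserving functor on $R$-modules. It is determined by the map from $R$ to the ring of $HW$-linear endomorphisms of $HW$. That ring is the discrete ring $W(k)$, so the map factors through $\pi_0R=\Z$. The second claim follows by dualizing.
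\end{proof}

We write $H_*(Y)$ and $H^*(Y)$ for the homology and cohomology of $C_*(Y)$ \emph{with coefficients in $\F_2$}. Since $W(\R)=\Z$ and $W(\C)=\F_2$, we have
\begin{equation}\label{RC}
C^*(Y)=R\Gamma(Y_\R,\W),\qquad H^*(Y)=H^*(Y_\R,\W/2)=H^*(Y_\C,\W).
\end{equation}

\subsection{Infinite Loop Spaces}
The sheaves of spectra $X$ that we use come from functors on commutative rings. They thus exist over every base, and there is a comparison map from the base change of $X_\Z$ to $X_k$. We call a connective $X$ \emph{admissible} if $\Sigma^\infty_+\Omega^\infty X_\Z\in\SH(\Z)$ is cellular and the comparison maps induce equivalences on $\Sigma^\infty_+\Omega^\infty$ in $\SH(k)$. We then abbreviate $C_*(\Omega^\infty X)$ to $C_*(X)$, and likewise for $H_*$ and $H^*$. We say that $X$ is \emph{of finite type} if moreover $C_*(X)$ is connective, with finitely generated homology groups and with $\Z$ in degree $0$. In that case $H_*(X)$ and $H^*(X)$ are dual connected bicommutative Hopf algebras.

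\begin{lemma}\label{admissible}
Constant connective sheaves are admissible, as are $\K$ and $\KSp$. The sheaves $\tK$ and $\tKSp$ are of finite type. If $X\to Y\to Z$ is a cofiber sequence with $X,Y$ admissible, or of finite type, then so is $Z$, and
\begin{equation}\label{bar}
C_*(Z)\simeq C_*(Y)\otimes_{C_*(X)}\Z .
\end{equation}
\end{lemma}
\begin{proof}
The constant case is clear. The last sentence holds because $\Omega^\infty Z$ is the realization of the bar construction $\Omega^\infty Y\times(\Omega^\infty X)^\bullet$.

We have $\Omega^\infty\K=\Z\times\Omega^\infty\tK$, and similarly for $\KSp$. The plus construction does not change suspension spectra, so it remains to consider $BGL$ and $BSp$. These commute with base change. Their cell structures are well known, and can be obtained over $\Z$ as follows. Let $G_n$ be $GL_n$ or $Sp_{2n}$, and let $V$ be the tautological bundle on $BG_n$. The complement of its zero section is equivalent to $BG_{n-1}$, which gives cofiber sequences
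$$\Th(V^{\oplus l}|_{BG_{n-1}})\to\Th(V^{\oplus l})\to\Th(V^{\oplus (l+1)}).$$
The colimit of the $\Th(V^{\oplus l})$ is contractible. By induction on $n$, all these Thom spaces are stably built from cells $S^{2i,i}$ with $i\geq ln$, finitely many for each $i$. Thus $BGL$ and $BSp$ have finitely many cells for each $i$, and only one for $i=0$.
\end{proof}

\section{Steenrod Squares and Hopf Algebras}
We collect here the parts of the methods of Serre and Cartan that we need, in a form that applies to $C^*(X)$.

\subsection{Stable Classes}
On the mod $2$ cohomology of an $E_\infty$-algebra over $\Z$ the Steenrod squares satisfy \cite{May}
\begin{equation}\label{sq}
\sigma Sq_{j+1}=Sq_j\sigma,\qquad \partial Sq_jy=Sq_{j-1}y\quad\text{if } j\geq1\text{ and }j\equiv|y|\bmod 2.
\end{equation}
A \emph{stable class} of degree $d$ on an admissible $X$ is a sequence of reduced classes $x_s\in H^{d+s}(\Sigma^sX)$, $s\geq 0$, with $\sigma x_{s+1}=x_s$. We denote all its members by $x$. They are primitive, and $Sq^ix$ and $\partial x$ are again stable. By the Freudenthal theorem on stalks, a stable class is the same thing as a single class $x_s$ with $s>d$. It is also the same thing as a map of sheaves of spectra $X\to\Sigma^d\W$ over $\C$, or $X\to\Sigma^d\W/2$ over $\R$.

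\subsection{Simple Systems}
A \emph{simple system} in an algebra is a family whose square-free monomials form a basis. We use three facts about connected bicommutative Hopf algebras of finite type over $\F_2$ \cite{MM}.
\begin{enumerate}
\item[(H1)] The square-free monomials in linearly independent primitives are linearly independent.
\item[(H2)] A Hopf algebra is generated by primitives if and only if its dual is an exterior algebra, and the latter holds if and only if all squares of positive degree vanish in the dual.
\item[(H3)] A Hopf algebra is free as a module over any Hopf subalgebra.
\end{enumerate}
For $X$ of finite type, the bar construction gives a multiplicative spectral sequence
\begin{equation}\label{RS}
E_2=\Ext_{H_*(X)}(\F_2,\F_2)\Longrightarrow H^*(\Sigma X).
\end{equation}
Its $1$-line is the space of primitives of $H^*(X)$, and the edge map to it is $\sigma$.

\begin{lemma}\label{borel}
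Let $X$ be of finite type, and suppose that stable classes $x_\alpha$ form a basis of the primitives of $H^*(X)$.
\begin{enumerate}
\item[(i)] If $H_*(X)$ is polynomial, then \eqref{RS} collapses and the $x_\alpha$ are a simple system of $H^*(\Sigma X)$.
\item[(ii)] If $H_*(X)$ is exterior, then \eqref{RS} collapses and $H^*(\Sigma X)$ is polynomial on the $x_\alpha$.
\end{enumerate}
In particular, if $H^*(X)$ has a simple system $\coprod S(x,e_x)$ with each $x$ stable, then $H^*(\Sigma X)$ has the simple system $\coprod S(x,e_x+1)$.
\end{lemma}
\begin{proof}
The $E_2$-page is the exterior, respectively polynomial, algebra on its $1$-line, which consists of permanent cycles. This gives (i) and (ii). In the last statement, (ii) applies by (H1) and (H2). By \eqref{sq} the polynomial generators of $H^*(\Sigma X)$ are the $Sq_{j_1}\cdots Sq_{j_s}x$ with $1\leq j_1\leq\dots\leq j_s\leq e_x+1$. Adding their iterated squares gives $S(x,e_x+1)$.
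\end{proof}

\begin{lemma}\label{extension}
Let $X\to Y\to Z$ be a cofiber sequence of sheaves of finite type. Suppose that stable classes $y_\alpha$ on $Y$ restrict to a simple system of $H^*(X)$, and that stable classes $z_\gamma$ form a simple system of $H^*(Z)$. Then the $y_\alpha$ and the pullbacks of the $z_\gamma$ form a simple system of $H^*(Y)$.
\end{lemma}
\begin{proof}
The map $H_*(X)\to H_*(Y)$ is injective. By (H3) and \eqref{bar} we get $H_*(Z)=H_*(Y)\otimes_{H_*(X)}\F_2$. So $H^*(Z)\to H^*(Y)$ is injective, and the Poincar\'e series of $Y$ is the product of those of $X$ and $Z$. The given classes are linearly independent primitives, and we conclude by (H1).
\end{proof}

\subsection{Elementary Complexes}
\begin{lemma}\label{elementary}
Let $A$ be an $E_\infty$-algebra over $\Z_{(2)}$ and $h\geq 2$ a power of $2$. Let $u\in H^d(A/h)$ have Bockstein $v\in H^{d+1}(A)$. There is a map of complexes $E(d,h)\to A$ which on mod $2$ cohomology sends each monomial in $u,v$ to the product of the same name, with one exception. If $h=2$ and both $d$ and $i$ are even, then
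$$u^{i-1}v\longmapsto u^{i-2}(uv+Sq_1v).$$
\end{lemma}
\begin{proof}
The complex $E(d,h)$ is the sum of $\Z$ and of two-term complexes. For $d$ odd these are $uv^i\mapsto hv^{i+1}$, and we multiply $u$ by the integral class $v^i$.

For $d$ even they are $u^i\mapsto ih\,u^{i-1}v$. We need a lift of $u^i$ modulo $ih$ whose Bockstein has the stated reduction modulo $2$. Choose cochains $u,v$ such that $u$ has coboundary $hv$. The Pontryagin square $u^2\pm h\,u\cup_1v$ has coboundary $2h\,uv\pm h^2v\cup_1v$. It is a class modulo $2h$ whose Bockstein reduces to $uv+\frac h2Sq_1v$. Iterating treats the case where $i$ is a power of $2$; the second term vanishes after the first step. Finally, an odd power $w^l$ of a class $w$ with Bockstein $w'$ has Bockstein congruent to $w^{l-1}w'$ modulo $2$.
\end{proof}

\section{Building Blocks of \texorpdfstring{$K(\W,n)$}{K(W,n)}}
We now construct the resolution \eqref{sixterm}, cut it into three blocks, and compute the cohomology of each block in terms of classes defined on all of $\W$.

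\subsection{A Resolution of the Witt Sheaf}
Let $Q$ be the genuine even Poincar\'e structure of sign $-1$ on the perfect complexes over a commutative ring. On projective modules it is given by alternating forms. Let $G^i$ be the sheaf of Grothendieck--Witt spectra of the shift $Q^{[i]}$. We use the following results.
\begin{enumerate}
\item[(G1)] $\tau_{\geq0}G^0\simeq\KSp$ \cite{HS}.
\item[(G2)] There are cofiber sequences $G^{i-1}\xrightarrow{\fgt}\K\xrightarrow{\hyp}G^i\to\Sigma G^{i-1}$, and the composite $\K\to G^i\to\K$ is $1+(-1)^i\psi$ \cite{CDH2}.
\item[(G3)] There is a periodicity map $G^0\to G^{-4}$, compatible with the forgetful maps, which is an equivalence when $2$ is invertible. In the notation of \cite[Cor. R.10]{CDH3}, it is induced by $Q=Q^{\geq1}\to Q^{\geq-1}$ and the identification of $Q^{\geq-1}$ with $Q^{[-4]}$ through the double shift of complexes.
\item[(G4)] When $2$ is invertible, $G^i$ is Schlichting's $GW^{[i+2]}$, whose negative homotopy groups are Balmer's Witt groups \cite{CDH2,Sch}. Hence for $j<0$ the sheaf $\pi_jG^0$ is $\W$ if $j\equiv2\bmod4$ and is zero otherwise \cite{Bal}.
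\end{enumerate}

\begin{theorem}\label{resolution}
There is a sequence of admissible sheaves $0=F_{-1}\to F_0\to\dots\to F_5$ such that the sheaves $\Sigma^{-i}(F_i/F_{i-1})$ and their connecting maps form the complex \eqref{sixterm}, placed in degrees $0$ to $5$. Over every field of characteristic not $2$ we have $F_5\simeq\Sigma^2\W$.
\end{theorem}
\begin{proof}
Put $F_i=\tau_{\geq0}\Sigma^iG^{-i}$ for $0\leq i\leq4$. For $i\geq 1$ the map $\Sigma^{i-1}G^{1-i}\to\Sigma^iG^{-i}$ of (G2) has the connective fiber $\Sigma^{i-1}\K$. So it is an isomorphism on negative homotopy sheaves, and $F_i/F_{i-1}\simeq\Sigma^i\K$. The periodicity map induces $\Sigma^4F_0\to F_4$, and we let $F_5$ be its cofiber. The connecting maps are given by (G2) and (G3), up to signs that we absorb in the identifications. Admissibility follows from Lemma \ref{admissible}.

Over a field, $\Sigma^4F_0\to F_4$ is the $4$-connective cover. Thus $F_5$ is the truncation of $\Sigma^4G^0$ to degrees $0$ through $3$, which is $\Sigma^2\W$ by (G4).
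\end{proof}

By the stable Dold--Kan correspondence \cite[Thm. 1.2.4.1]{Lur}, $F_\bullet$ is the skeletal filtration of a simplicial object whose terms are finite sums of copies of $\K$ and $\KSp$. Applying $\tau_{\geq1}$ termwise gives a filtered object $\tilde F_\bullet\to F_\bullet$, whose complex is \eqref{sixterm} with $\tK$ and $\tKSp$ in place of $\K$ and $\KSp$. Applying $\pi_0$ termwise gives the constant complex
$$\Z\xleftarrow{1}\Z\xleftarrow{0}\Z\xleftarrow{2}\Z\xleftarrow{0}\Z\xleftarrow{2}\Z.$$
Define the three blocks
$$N_0=\cofib(\tK\xrightarrow{\hyp}\tKSp),\qquad N_1=\cofib(\tK\xrightarrow{1+\psi}\tK),\qquad N_2=\cofib(\tKSp\xrightarrow{\fgt}\tK).$$
We obtain cofiber sequences
\begin{equation}\label{blocks}
N_0\to\tilde F_3\to\Sigma^2N_1,\qquad \tilde F_3\to\tilde F_5\to\Sigma^4N_2,\qquad \tilde F_5\to F_5\to\Sigma^2\Z/2\oplus\Sigma^4\Z/2 .
\end{equation}
All their terms are of finite type by Lemma \ref{admissible}. For $F_5$, use that it is the cofiber of a map $\Sigma\Z/2\oplus\Sigma^3\Z/2\to\tilde F_5$. We let $r$ and $\delta$ be the stable classes on $F_5$ given by the two components of the last map in \eqref{blocks}.

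\subsection{Reduction to Chow Groups}
In this subsection we work over $\C$. Let $\mathcal G$ be the category of finite sums of $\K,\tK,\KSp,\tKSp$. For $X\in\mathcal G$, filter $R\Gamma(\Omega^\infty X,\W)$ by the sheaves $\I^j$. This filtration is complete, because $\I^j$ vanishes on smooth complex varieties of dimension less than $j$. By the Milnor conjecture \cite{OVV} we have $\I^j/\I^{j+1}=\underline K^M_j/2$. The motive of $\Omega^\infty X$ is a sum of motives $\Z(i)[2i]$, so the $j$-th graded piece has cohomology only in degree $j$. That group is the mod $2$ Chow group of $\Omega^\infty X$, which we denote by $\Ch^j(X)$. The connecting map $\Ch^j(X)\to\Ch^{j+1}(X)$ is the motivic operation $Sq^2$ \cite{Tot}.

Complete filtered complexes whose $j$-th graded piece lies in degree $j$ form the heart of the Beilinson $t$-structure. This heart is the ordinary category of cochain complexes \cite[Thm. 5.4]{BMS}. Therefore
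\begin{equation}\label{chow}
R\Gamma(\Omega^\infty X,\W)\simeq(\Ch^*(X),Sq^2)
\end{equation}
as functors on the $\infty$-category $\mathcal G$.

Let $\Ch_*(X)$ be the sum, over the components of $\Omega^\infty X$, of the graded duals of their Chow groups. By the K\"unneth formula, $\Ch_*$ is an additive functor from the homotopy category of $\mathcal G$ to the additive category $\mathcal H$ of bicommutative differential graded Hopf algebras over $\F_2$. Since a bundle and its dual have the same Chern classes modulo $2$, we have
\begin{equation}\label{psi}
\Ch_*(\psi)=\mathrm{id}.
\end{equation}

\begin{proposition}\label{strict}
There is a contravariant functor $\mathsf H^*$ on non-negative chain complexes in $\mathcal H$ with the following property. If $X$ has a finite filtration with graded pieces $\Sigma^iX_i$, where $i\geq 0$ and $X_i\in\mathcal G$, then
$$H^*(X)\cong\mathsf H^*\big(\Ch_*(X_0)\leftarrow\Ch_*(X_1)\leftarrow\cdots\big),$$
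naturally for filtered maps.
\end{proposition}
\begin{proof}
Let $Y_\bullet$ be the simplicial object of $\mathcal G$ corresponding to the filtration. In the homotopy category it is the classical Dold--Kan construction on $X_0\leftarrow X_1\leftarrow\cdots$ \cite[\S1.2.4]{Lur}. Its terms are connective, so $\Omega^\infty X=|\Omega^\infty Y_\bullet|$. By \eqref{chow}, $H^*(X)$ is the total cohomology of the first quadrant double complex $\Ch^*(Y_\bullet)$. So we define $\mathsf H^*$ by applying the Dold--Kan construction in $\mathcal H$, dualizing, and taking total cohomology.
\end{proof}

\begin{lemma}\label{grass}
The Hopf algebras $H^*(\tKSp)$ and $H^*(\tK)$ are polynomial. The first has exactly one nonzero primitive in each degree $2i>0$, the second has exactly one, denoted $s_i$, in each degree $4i>0$, and there are no others. Moreover
$$H_*(\tKSp)=\F_2[z_1,z_2,\ldots],\quad |z_i|=2i,\qquad H_*(\tK)=\F_2[y_1,y_2,\ldots],\quad|y_i|=4i,$$
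and for $i\geq1$ and $m$ odd
$$\fgt_*z_{2i}=y_i,\quad\fgt_*z_m=0,\quad\hyp_*y_i=z_i^2,\quad(1+\psi)_*y_{2i}=y_i^2,\quad(1+\psi)_*y_m=0.$$
\end{lemma}
\begin{proof}
We have $\Ch^*(\tKSp)=\F_2[c_2,c_4,\ldots]$ with zero differential. The complex $\Ch^*(\tK)=\F_2[c_1,c_2,\ldots]$ is isomorphic to $H^*(BO;\F_2)$ with its Bockstein. Its cohomology is polynomial on the Pontryagin classes $c_{2i}^2$. In both cases the coproduct of the generators is given by the Whitney formula. So both Hopf algebras are regradings of $H^*(BO;\F_2)$, and their primitives are the Newton polynomials.

In particular $H_*(\tKSp)$ is polynomial on classes $z_i$ such that $1+\sum z_i$ is grouplike. Multiplication by $2$ squares this series, so it sends $z_{2i}$ to $z_i^2$ and $z_m$ to $0$. The map $\fgt^*$ is injective, so $\fgt_*$ is surjective. It kills $z_m$ for degree reasons, and by counting dimensions the classes $y_i=\fgt_*z_{2i}$ are polynomial generators. By \eqref{psi}, both $\hyp\circ\fgt$ and $1+\psi$ act on Chern classes as multiplication by $2$ does. The formulas follow.
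\end{proof}

\subsection{Construction of the Classes \texorpdfstring{$a_j$}{aj}}
In this subsection we work over $\R$ and localize at $2$. Let $U$ be the tautological symplectic bundle on $HP^\infty$. Let $u\in\kw^2(HP^\infty)$ be its Witt class and $x\in H^2(HP^\infty,\W)$ the image of $u$. Up to sign these are the Borel classes of $U$ \cite{PW}.

\begin{proposition}\label{theta}
There are maps $\theta_j:\kw\to\Sigma^{4j}HW$, for $j\geq0$, such that $\theta_0$ is the projection and
$$\theta_j(u)=x^{2j+1},\qquad\theta_j\circ\beta=\pm8j(2j+1)\,\theta_{j-1}.$$
\end{proposition}
\begin{proof}
By \eqref{BH}, $HW_iHW$ is $\Z_{(2)}$ for $i=0$, is $\Z_{(2)}/8j$ for $i=4j>0$, and is zero otherwise. The long exact sequence for $\kw/\beta=HW$ shows that $HW_*\kw$ lies in degrees divisible by $4$. It also shows that $\beta^j$ generates a free submodule of $HW_{4j}\kw$ whose index is the $2$-part of $8^jj!$.

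By the quaternionic projective bundle theorem, the image of $u$ in $(HW\wedge\kw)^2(HP^\infty)$ is a series
$$f(x)=\sum_{j\geq0}t_jx^{2j+1},\qquad t_j\in HW_{4j}\kw,\quad t_0=1.$$
By the splitting principle, the Witt class of a symplectic bundle with Borel roots $x_i$ has image $\sum f(x_i)$. The bundle $U^{\otimes3}$ has Witt class $\pm\beta u^3$. Over $\R$ its Borel roots in Witt cohomology are $x,x,x,-3x$ \cite[\S3.2]{DF}. Hence
$$f(3x)-3f(x)=\pm\beta f(x)^3 .$$
Rationally this determines the $t_j$ recursively. The series $2\sinh(x/2)$ and $2\sin(x/2)$ solve the equation for $\beta=1$ and the two signs, so
$$t_j=\pm\frac{\beta^j}{4^j(2j+1)!}\quad\text{in }HW_{4j}\kw\otimes\Q .$$
The denominator is $8^jj!$ times an odd number. Comparing with the index above, we see that $HW_{4j}\kw$ is torsion free and generated by $t_j$. Thus $\beta t_{j-1}=\pm8j(2j+1)t_j$.

Since $\kw$ is cellular \cite[\S8]{BH20}, $HW\wedge\kw$ is the free $HW$-module on the $t_j$. Let $\theta_j$ be the unit $\kw\to HW\wedge\kw$ followed by the coefficient of $t_j$.
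\end{proof}

Let $\ell$ be the sheaf of spectra underlying $\kw$. Under (G4), the boundary maps of (G2) are multiplication by $\eta$ on hermitian K-theory, and the periodicity map is multiplication by the Bott element. Inverting $\eta$ therefore gives a map of cofiber sequences
\[\begin{tikzcd}
\Sigma^4\KSp\ar[r]\ar[d,"\pm\Sigma^4\kappa"'] & F_4\ar[r]\ar[d] & F_5\ar[d,"\simeq"]\\
\Sigma^6\ell\ar[r,"\beta"] & \Sigma^2\ell\ar[r] & \Sigma^2\W.
\end{tikzcd}\]
Here $\kappa:\KSp=F_0\to\Sigma^2\ell$ takes a symplectic bundle to its Witt class. By Proposition \ref{theta}, the maps $\theta_{j-1}$ and $\theta_j$ induce a map on cofibers
$$a_j:\W\to\Sigma^{4j}\W/8j\qquad(j\geq1).$$
We put $a_0=\iota$. Modulo $2$ we obtain stable classes on $F_5$ with the following properties.
\begin{enumerate}
\item[(A1)] The class $a_j$ restricts to $\theta_j\kappa$ on $\KSp$. This is nonzero in $H^{4j+2}(\tKSp)$, since it restricts to $x^{2j+1}$ on $HP^\infty$.
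\item[(A2)] The Bockstein $a_j'$ is the pullback of $\theta_{j-1}\kappa$ along $F_5\to F_5/F_4=\Sigma^5\KSp$.
\end{enumerate}

\subsection{Construction of the Classes \texorpdfstring{$b_m$}{bm}}
\begin{lemma}\label{newton}
Each primitive $s_i\in H^{4i}(\tK)$ extends to a stable class on $\tK$.
\end{lemma}
\begin{proof}
By (A1) and Lemma \ref{grass}, the stable classes $(\theta_j\kappa)^{2^l}$ form a basis of the primitives of $H^*(\tKSp)$. By Lemma \ref{borel} and (H2), the spectral sequence \eqref{RS} for $\Sigma^s\tKSp$ collapses for all $s\geq0$, and $H_*(\Sigma^s\tKSp)$ is exterior for $s\geq1$.

We show by induction that $\fgt_*:H_*(\Sigma^s\tKSp)\to H_*(\Sigma^s\tK)$ is surjective. For $s=0$ this is Lemma \ref{grass}. Assume it for some $s$. Both algebras are polynomial if $s=0$, and both are exterior if $s\geq1$, by (H2). In either case $\fgt_*$ has a section as a map of algebras. So $\fgt^*$ is injective on the $E_2$-pages of \eqref{RS}. As its target collapses, so does its source, and $\fgt^*$ is injective on the abutments. This is the claim for $s+1$.

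The collapse shows that every primitive of $H^*(\Sigma^s\tK)$ is the suspension of a class of $H^*(\Sigma^{s+1}\tK)$. The latter algebra is generated by primitives, by (H2), and $\sigma$ kills products. So the class can be chosen primitive, and we can continue.
\end{proof}

Let $M=\Sigma^{-2}(F_5/F_1)$. It is filtered by the last four terms of \eqref{sixterm}, and there are maps $\tK\to N_1\to M$.

\begin{proposition}\label{bm}
For every odd $m$ there is a stable class $b_m$ of degree $4m$ on $M$ which restricts to $s_m$ on $\tK$.
\end{proposition}
\begin{proof}
Work over $\C$. By Lemma \ref{newton} we have a map $s_m:\tK\to\Sigma^{4m}\W$. Since $2=0$ in $\W$, it extends to $\tK/2$.

Write $A=\Ch_*(\K)$ and $\tilde A=\Ch_*(\tK)$. Then $A=\F_2[\Z]\otimes\tilde A$, so there is a retraction $A\to\tilde A$ in $\mathcal H$. By \eqref{psi}, the complexes of $M$ and of $\tK/2$ are the rows of the following commutative diagram in $\mathcal H$:
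\[\begin{tikzcd}
A\ar[d] & A\ar[l,"2"']\ar[d] & A\ar[l,"0"']\ar[d] & \Ch_*(\KSp)\ar[l]\ar[d]\\
\tilde A & \tilde A\ar[l,"2"'] & 0\ar[l] & 0.\ar[l]
\end{tikzcd}\]
This chain map is compatible with the inclusions of $\tilde A$ in degree $0$. Shift it by $s$ and apply Proposition \ref{strict}. We find that a class in $H^*(\Sigma^s\tK)$ which extends to $\Sigma^s\tK/2$ also extends to $\Sigma^sM$. Taking $s>4m$ gives the stable class $b_m$.
\end{proof}

We fix a choice of $b_m$, put $b_m'=\partial b_m$, and pull both classes back along $F_5\to\Sigma^2M$.

\subsection{Computation of the Three Blocks}
\begin{proposition}\label{threeblocks}
The algebras $H^*(N_0)$, $H^*(N_1)$ and $H^*(N_2)$ have the respective simple systems
$$\coprod_{j\geq0}S(a_j,0),\qquad\coprod_{m\text{ odd}}S(b_m,0)\sqcup S(b_m',-1),\qquad\coprod_{j\geq1}S(a_j',-1).$$
\end{proposition}
\begin{proof}
For a cofiber $Z$ of $X\to Y$, formula \eqref{bar} gives a spectral sequence $\Tor^{H_*(X)}(H_*(Y),\F_2)\Rightarrow H_*(Z)$. By Lemma \ref{grass}, its initial terms for the three blocks are
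$$\F_2[z_i]/(z_i^2),\qquad\F_2[y_i]/(y_i^2)\otimes\Lambda[\bar y_m],\qquad\Lambda[\bar z_m],$$
where $i\geq1$, $m$ is odd, and a bar raises degree by one. So the Poincar\'e series of the blocks are bounded above by
$$\prod_i(1+t^{2i}),\qquad\prod_i(1+t^{4i})\prod_m(1+t^{4m+1}),\qquad\prod_m(1+t^{2m+1}).$$
In each case the proposed system consists of primitives of pairwise distinct degrees, one for each factor. By (H1) it suffices to show that they are nonzero.

The classes $a_j^{2^l}$ and $b_m^{2^l}$ are nonzero, because their restrictions to the polynomial algebras $H^*(\tKSp)$ and $H^*(\tK)$ are.

For $a_j'$, restrict to the mapping cone of $\Omega^\infty\tKSp\to\Omega^\infty\tK$, which maps to $\Omega^\infty N_2$. By (A2) we get the coboundary of the nonzero class $\theta_{j-1}\kappa\in H^{4j-2}(\tKSp)$. This coboundary is nonzero since $H^{4j-2}(\tK)=0$.

For $b_m'$ we use the homology $B$ of $C_*(\tK)_{(2)}$. As $H_*(\tK)$ is polynomial on classes of even degree, $B$ is the polynomial $\Z_{(2)}$-algebra on lifts of the $y_i$. The same holds for $\tKSp$, so $\fgt_*$ maps onto $B$. Since $\psi\circ\fgt=\fgt$, the involution $\psi$ acts trivially on $B$. Thus $(1+\psi)_*y_m$ is $2y_m$ plus a decomposable element. It vanishes modulo $2$, so
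$$(1+\psi)_*y_m=2(y_m+D)$$
with $D$ decomposable. Suppose that $b_m'=0$ in $H^*(N_1)$. Then $b_m$ lifts to a class modulo $4$ on $\Omega^\infty N_1$. Its restriction $\tilde s$ to $\Omega^\infty\tK$ lifts $s_m$ and satisfies $(1+\psi)^*\tilde s=0$. But the nonzero primitive $s_m$ takes the value $1$ on $y_m$ and vanishes on decomposables. Hence
$$\langle(1+\psi)^*\tilde s,y_m\rangle=2\langle\tilde s,y_m+D\rangle=2\in\Z/4,$$
a contradiction.
\end{proof}

\section{The Cohomology of \texorpdfstring{$K(\W,n)$}{K(W,n)}}\label{sec_main}
We can now assemble the blocks. We first construct $C(n)$ and determine it modulo $2$, and then pass to integral coefficients.

\begin{proposition}\label{mod2}
There are algebras $C(n)$ satisfying the first assertion and part (ii) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
For $n\geq2$ put $C(n)=C^*(\Sigma^{n-2}F_5)$. The sheaf $\Sigma^{n-2}F_5$ is of finite type, so the first assertion follows from Theorem \ref{resolution} and Proposition \ref{uct}.

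Let $n=2$. By Proposition \ref{threeblocks} and Lemma \ref{borel}, the sheaves $N_0$, $\Sigma^2N_1$ and $\Sigma^4N_2$ have the simple systems
$$\coprod_{j\geq 0} S(a_j,0),\qquad\coprod_m S(b_m,2)\sqcup S(b_m',1),\qquad\coprod_{j\geq 1} S(a_j',3).$$
By Serre's theorem, the cohomology of the constant space $K(\Z/2,d)$ with fundamental class $w$ has the simple system
$$S(w,d-1)=S(w,d-2)\sqcup S(\partial w,d-1).$$
For $d=2$ and $d=4$ this gives the rows $r$ and $\delta$ of \eqref{table}. All the classes in question are stable, and their pullbacks to $\tilde F_3$ and $\tilde F_5$ are restrictions of the classes of the same name on $F_5$. We can therefore apply Lemma \ref{extension} to the three sequences \eqref{blocks} in turn. It shows that $\mathcal S_2$ is a simple system of $H^*(F_5)$.

Lemma \ref{borel} now gives the simple system $\mathcal S_n$ for every $n\geq2$. In this range $e(x)\geq0$ for all basic classes. So $\mathcal S_n$ consists of the classes listed in (ii) and their iterated squares, and the algebra is polynomial.

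For $n=1$ put $C(1)=\Z\otimes_{C(2)}\Z$. The stalks of $Y=K(\W,2)$ are simply connected. By the Eilenberg--Moore theorem on stalks, the map from $\Z[\Omega Y]$ to the $s$-th partial totalization of the cobar construction $\Z[Y^\bullet]$ has $s$-connective fiber. Partial totalizations are finite limits, so
$$R\Gamma(K(\W,1),\W)\simeq|R\Gamma(Y^\bullet,\W)|\simeq C(1)\otimes W(k).$$
Since $Y$ is simply connected, the reduced part of $C(2)$ is represented by finitely generated free groups in degrees at least $2$. So $C(1)$ has finitely generated cohomology groups. The spectral sequence
$$\Tor^{H^*(C(2)/2)}(\F_2,\F_2)\Rightarrow H^*(C(1)/2)$$
starts with the exterior algebra on its $1$-line, and so collapses. Hence the suspensions of the polynomial generators form a simple system. We define the basic classes for $n=1$ by suspension. By \eqref{sq} the simple system is then $\mathcal S_1$.
\end{proof}

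\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (i) and (iii).

For (i) we work over $\R$. Cohomology with coefficients in $\W[1/2]$ is real \'etale cohomology with coefficients in $\Z[1/2]$ \cite{Jac,Bac}. The Witt ring of a henselian local ring with real closed residue field is $\Z$. So $K(\Z,n)\to K(\W,n)$ is an equivalence on real \'etale stalks, and induces an isomorphism on $H^*(-,\W[1/2])$. This proves (i) for $n\geq2$. The case $n=1$ follows by applying the bar construction.

For (iii) we localize at $2$. In every pair $(u,v)$ of order $h$, the class $u$ is the reduction of a class modulo $h$ whose Bockstein reduces to $v$. This holds by construction for the basic pairs, and by \eqref{sq} for the others. Let $E$ be the tensor product in (iii). It is finitely generated in each degree. Multiplying the powers of $\iota$ with the maps of Lemma \ref{elementary} gives a map of complexes
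$$\Phi:E\to C(n).$$
Both sides have finitely generated cohomology groups, so it suffices to show that $\Phi$ is an isomorphism on mod $2$ cohomology. The differential of $E/2$ is zero.

Every $y\in\mathcal S_n$ satisfies $e(y)\equiv|y|\bmod2$. Therefore the classes $Sq_jy$ with $0\leq j\leq e(y)$ are partitioned into pairs, except that $Sq_0y$ is left over when $|y|$ is even. So $\mathcal S_n$ consists of the generators of $E$ together with the iterated squares of those of even degree, each occurring once. Binary expansion of exponents now identifies the monomial basis of $E/2$ with the set of square-free monomials in $\mathcal S_n$. By (ii) these form a basis of $H^*(C(n)/2)$.

By Lemma \ref{elementary}, $\Phi$ sends such a monomial to itself plus further terms. In each further term, the two factors $u,v$ of one or more pairs with $|u|$ even have been replaced by the single factor $Sq_1v$. For these pairs $e(v)\geq1$, so $Sq_1v$ and all its iterated squares belong to $\mathcal S_n$. After combining repeated factors, each further term is therefore a square-free monomial in $\mathcal S_n$ with fewer factors. Thus $\Phi$ is unitriangular modulo $2$ with respect to the number of factors, and so is an isomorphism.
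\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_poly}]
If $-1$ is a square then $2=0$ in $W(k)$. Hence $C(n)\otimes_\Z W(k)\simeq C(n)/2\otimes_{\F_2}W(k)$, and we apply Theorem \ref{main}(ii).
\end{proof}

Theorem \ref{resolution} and Proposition \ref{uct} also give the homological form of the result, which is an unstable counterpart of \eqref{BH}.

\begin{corollary}
For $n\geq2$ the spectrum $\Sigma^\infty_+K(\W,n)\in\SH(k)$ is cellular, and
$$HW\wedge K(\W,n)_+\simeq HW\otimes_\Z R\mathrm{Hom}(C(n),\Z).$$
In particular it is a sum of shifts of $HW$ and of modules $HW/p^l$ with $p$ prime.
\end{corollary}

\begin{example}
Let $k=\R$ and $n\geq6$. The operations $H^n(-,\W)\to H^{n+i}(-,\W)$ with $0\leq i\leq5$ form the following groups.
$$\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
&\Z&\Z/2&0&(\Z/2)^3&\Z/2&\Z/24\oplus(\Z/2)^4
\end{array}$$
In degree $5$, the summand $\Z/8$ is generated by the bistable operation $a_1'$, and one of the summands $\Z/2$ is generated by $b_1'$.
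\end{example}

\end{document}
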